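\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\Ff}{F^{\rm fr}}
\newcommand{\nb}{\overline{\nabla}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Stability of plane waves for Vlasov--Maxwell]{Stability of electromagnetic plane waves\\ for the Vlasov--Maxwell system}
\author{Claude}
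\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every electromagnetic plane wave with a bounded vector potential, whatever its amplitude and spectrum, is a stable solution of the three dimensional relativistic Vlasov--Maxwell system. A small, compactly supported plasma placed in such a wave disperses and obeys a modified scattering along the trajectories of the wave. For periodic waves the logarithmic correction is that of particles with an intensity dependent mass, and the field radiated in the forward direction does not decay in retarded time.

The proof uses action-angle variables in which the phase of the wave serves as time, and energy estimates which differentiate only along the wave fronts.
\end{abstract}

\maketitle

\section{Vlasov--Maxwell near a plane wave}

We study the long time behavior of a collisionless cloud of charged particles which is permanently exposed to an intense electromagnetic wave. For finitely many species $\alpha$, with masses $m_\alpha>0$ and charges $e_\alpha\ne0$, the densities $f_\alpha(t,x,v)\ge0$ on $\R^3_x\times\R^3_v$ and the field $(\mathcal E,\mathcal B)$ solve the relativistic Vlasov--Maxwell system
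\begin{equation}\label{VM}
\begin{gathered}
\partial_tf_\alpha+\hat v\cdot\nabla_xf_\alpha+e_\alpha(\mathcal E+\hat v\times\mathcal B)\cdot\nabla_vf_\alpha=0,\qquad \hat v=v/v^0,\quad v^0=\sqrt{m_\alpha^2+|v|^2},\\
\partial_t\mathcal E=\curl\mathcal B-J,\qquad\partial_t\mathcal B=-\curl\mathcal E,\qquad\dv\mathcal E=\rho,\qquad\dv\mathcal B=0,\\
j=(\rho,J)=\sum_\alpha e_\alpha\int(1,\hat v)f_\alpha\,dv.
\end{gathered}
\end{equation}
Let $n=(0,0,1)$. Each smooth potential $A:\R\to\R^2\times\{0\}$ gives an exact solution, the \emph{plane wave}
\[
f_\alpha=0,\qquad F^A=-\big(A'(u),\,n\times A'(u)\big),\qquad u:=t-x_3 .
\]
It has infinite energy and need not decay in any direction. We ask whether it is stable, and take initial data
\begin{equation}\label{Data}
f_\alpha(0)=f_{\alpha,0},\qquad(\mathcal E,\mathcal B)(0)=F^A(0)+F_0+(\nabla\Delta^{-1}\rho_0,0),
\end{equation}
where $F_0=(E_0,B_0)$ is a pair of divergence free fields. Accordingly we write
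\[
(\mathcal E,\mathcal B)=F^A+F,\qquad F=(E,B)=\Ff+G,
\]
where $\Ff$ is the vacuum solution with data $F_0$ and $G$ is the field generated by the plasma.

\subsection{Main result}
We show that $F^A$ is stable whenever $A$ is bounded, and we determine the asymptotic dynamic of the plasma. No symmetry is assumed, and neither $A$ nor $F_0$ has to be small. The general statement, Theorem \ref{ThmFull}, uses action-angle variables. Here is what it says for a periodic wave in the original coordinates.

\begin{theorem}\label{ThmRough}
Let $A$ be smooth and periodic with mean zero, let $I$ be the mean of $|A|^2$, and set $m_{\alpha,*}=\sqrt{m_\alpha^2+e_\alpha^2I}$. Given nonnegative $g_\alpha\in C_c^\infty(\R^6)$, for all small $\eps>0$ the data \eqref{Data} with $f_{\alpha,0}=\eps g_\alpha$ and $F_0=0$ launch a unique global smooth solution of \eqref{VM}. The momenta stay bounded, and
\[
\int f_\alpha(t,x,v)\,dv\lesssim\eps\langle t\rangle^{-3},\qquad\|(\mathcal E,\mathcal B)(t)-F^A(t)\|_{L^2}\lesssim\eps .
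\]
Every particle of species $\alpha$ has a drift velocity $w$, $|w|<1$, and as $t\to\infty$
\begin{equation}\label{LabTraj}
x(t)=tw-\ln t\cdot\frac{e_\alpha\sqrt{1-|w|^2}}{m_{\alpha,*}}(\Id-w\otimes w)\big(\mathbf E(w)+w\times\mathbf B(w)\big)+O(1).
\end{equation}
Here, if $\varrho$ is the distribution of the charge according to drift velocity,
\begin{equation}\label{Coulomb}
(\mathbf E,\mathbf B)(y)=\frac1{4\pi}\int\frac{(1-|w|^2)\,\big(y-w,\ w\times y\big)}{\big[(1-|w|^2)|y-w|^2+(w\cdot(y-w))^2\big]^{3/2}}\,d\varrho(w).
\end{equation}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Each particle keeps oscillating with the wave, at speeds which may be close to that of light, so its velocity does not converge in general. The oscillation is contained in the $O(1)$ term.
\item Formula \eqref{LabTraj} is the law found near vacuum in \cite{B2,PB}, except that the inertia $m_\alpha$ is replaced by the \emph{dressed mass} $m_{\alpha,*}$.
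\item Near vacuum one has \cite{GS2,WY}
\begin{equation}\label{GSdecay}
|F(t,x)|\lesssim\langle t+|x|\rangle^{-1}\langle t-|x|\rangle^{-1}.
\end{equation}
This bound is false for every solution in Theorem \ref{ThmRough} with $A\not\equiv0$ and $f\not\equiv0$, by Theorem \ref{ThmFull}(iv).
\end{enumerate}
\end{remark}

\subsubsection{Prior work}
Classical solutions of \eqref{VM} exist locally \cite{Wo} and persist while the momenta remain bounded \cite{GS1}; see also the book \cite{Gl}. Glassey and Strauss \cite{GS2} proved the stability of vacuum for compactly supported data, and Rein \cite{Re} proved that of solutions with suitably decaying fields. The support assumptions were removed in \cite{Sc,B1,Wa}. Modified scattering was established by Bigorgne \cite{B2} and by Pankavich and Ben-Artzi \cite{PB}, with finer expansions in \cite{MPB}. For one species, global regularity for large data is the subject of the recent preprint \cite{O}. That statement concerns finite time intervals, and we do not use it.

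The closest results are those of Wei and Yang \cite{WY} and of Bigorgne \cite{B2}, who treat a small plasma in a large Maxwell field. They do not need compact support, but their initial field decays at least like $|x|^{-2}$, so the force on a particle is integrable in time. In our setting this force does not tend to zero, and may even be unbounded. We know of no earlier result on the long time behavior of the three dimensional system near a nonzero plane wave. For a reduced one dimensional laser-plasma model see \cite{CL}.

Another large background, the point charge, is treated in \cite{PW,PWY} for Vlasov--Poisson and in \cite{Br} for spherically symmetric Vlasov--Maxwell. For nonlinear wave equations, plane waves with a localized profile are studied in \cite{AW,AZ}, and \cite{AZ} shows that they can be linearly unstable despite the null condition.

The motion of one charge in a plane wave is classical \cite{LL}, and its Hamiltonian description with $u$ as time is developed in \cite{Fi}. The dressed mass is well known in strong field physics \cite{BK,KSS,HHIM}. That it acts as the inertia of a test particle in a weak additional field is derived by formal averaging in \cite{DFF}. Theorem \ref{ThmRough} proves this for the self-consistent field and on an infinite time interval.

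\subsubsection{Our approach}
In the Glassey--Strauss representation of the field, the term which contains the acceleration is now linear in $f$. Estimating its absolute value only gives $|G|\lesssim t^{-1}$, which is not integrable along a trajectory. Moreover, the scaling field and some of the Lorentz fields produce growing factors such as $tA''(u)$.

We avoid both problems by never differentiating across the wave fronts $\{u=\text{const}\}$, except on a bounded initial layer. With $u$ as time and the canonical momentum as unknown, the Vlasov equation involves $A$ but not $A'$. The translations along the fronts annihilate $A$ and commute with Maxwell's equations. An energy estimate and Huygens' principle then show that the field has the size $u^{-2}$ and the same regularity along the fronts as the current, \emph{on average in $u$}. Such an average is all that a transport equation with time $u$ requires.

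We also rely on the following known techniques.
\begin{enumerate}
\item Conjugating a Vlasov equation by its linear flow in action-angle variables, estimating the profile in $L^2$, and identifying the asymptotic dynamic as a shear of the angles is a method of Pausader and Widmayer \cite{PW}.
\item The convergence of spatial averages is used in \cite{IPWW}. In \cite{B2} it yields sharp bounds on the current while higher norms grow slowly, and it plays the same role here.
\item The iteration scheme, and the estimate of the density through the diameter of the momentum support, follow \cite{GS2}.
\end{enumerate}

\subsubsection{Remarks on the physical setup}
The number $|e_\alpha|\sup|A|/m_\alpha$ is the usual intensity parameter of a laser. It is arbitrary here, as are the polarization and the spectrum, and the plasma need not be neutral. Boundedness of $A$ says precisely that the wave gives a bounded energy to a test particle. It excludes constant crossed fields, which we do not treat. We also do not treat large plasmas or densities without compact support.

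\subsection{Overview and ideas of the proof}
We omit the index $\alpha$ when dealing with one species, and write $(a\otimes b)c=a(b\cdot c)$.

\subsubsection{The light-front phase space}
For $k$ in the half space $\mathbb H=\{k_3<0\}$ let
\begin{equation}\label{DefH}
H_m(k)=\frac{m^2+|k|^2}{2|k_3|}.
\end{equation}
We replace $(t,x,v)$ by $(u,x,p)$ and define a velocity $V$ by
\[
p=v-v^0n+eA(u),\qquad V(u,p)=\nabla H_m(p-eA(u)),\qquad\bV=(1+V_3,V).
\]
The gradient in $x$ at fixed $u$ is $\nb=\nabla_x+n\partial_t$. To a function $g(t,x)$ we associate its rescaled trace on a front,
\[
\wt g(u,\xi)=g\big(u(1+\xi_3),u\xi\big),\qquad\text{so that}\qquad\nabla_\xi\wt g=u\,\wt{\nb g}.
\]
For any pair of fields $F=(E,B)$ we set
\[
b=B-n\times E,\qquad\cL[F](u,\xi,p)=e\big(\wt E(u,\xi)+V(u,p)\times\wt b(u,\xi)\big).
\]

\subsubsection{The linearized system}
For $u>0$ define
\[
Y(u,p)=\frac1u\int_0^uV(s,p)\,ds,\qquad\theta=x-uY(u,p).
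\]

\begin{lemma}\label{LemAA}
The map $(x,p)\mapsto(\theta,p)$ is canonical. The actions $p$ and the angles $\theta$ are constant along the trajectories of the field $F^A$. Moreover
\begin{equation}\label{Kibble}
Y(u,p)=\nabla H_{M(u)}\big(p-e\bar A(u)\big),\qquad\bar A(u)=\frac1u\int_0^uA,\qquad M(u)^2=m^2+\frac{e^2}u\int_0^u|A(s)-\bar A(u)|^2ds .
\end{equation}
\end{lemma}

Thus at each $u$ the particles are spread like free particles of mass $M(u)$, which is Kibble's mass \cite{KSS,HHIM}. This makes the dispersion uniform in $A$.

\subsubsection{Nonlinear analysis}
Let $\gamma(u,\theta,p)$ be the density $f$ written in these variables. We will see that
\begin{equation}\label{Profile}
\begin{gathered}
\partial_u\gamma+W^\theta\cdot\nabla_\theta\gamma+W^p\cdot\nabla_p\gamma=0,\\
W^p=\cL[F](u,\xi,p),\qquad W^\theta=-u\,\nabla_pY\,W^p,\qquad\xi=Y(u,p)+\theta/u .
\end{gathered}
\end{equation}
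For any $j=(\rho,J)$ define the retarded field
\[
\cM[j]=\big(-\nabla_x\Phi[\rho]-\partial_t\Phi[J],\ \curl\Phi[J]\big),\qquad\Phi[g](t,x)=\int\frac{g(t-|x-y|,y)}{4\pi|x-y|}\,dy .
\]
We always extend the current of the plasma by $(\rho_0,0)$ to $t<0$. The extension is conserved, so $\cM[j]$ is the solution of Maxwell's equations with source $j$ and data $(\nabla\Delta^{-1}\rho_0,0)$. The field equation is therefore $G=\cM[j]$.

Fix $R,K\ge1$ and $0<\kappa\le1/2$. We assume that $A$, $F_0$ and $f_{\alpha,0}\ge0$ are smooth and that
\begin{equation}\label{Hyp}
\begin{gathered}
|A|\le K,\qquad|\nabla^\ell F_0(x)|\le K\langle x\rangle^{-2-\kappa-\ell}\quad(0\le\ell\le11),\\
\supp f_{\alpha,0}\subset\{|x|\le R,\ |v|\le R\},\qquad\|f_{\alpha,0}\|_{H^{10}}\le\eps .
\end{gathered}
\end{equation}
A solid ellipsoid $\cD$ and two times $u_0,t_0$ will be fixed below. With $\delta=1/10$, set
\begin{gather*}
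\lambda[G](u)=u^2\|\wt G(u)\|_{H^5(\cD)}+u^{2-\delta}\|\wt G(u)\|_{H^6(\cD)},\\
\|G\|_*=\sup_{T\ge u_0}\int_T^{2T}\lambda[G](u)\frac{du}u,\qquad\|G\|_{\rm in}=\sup_{0\le t\le t_0}\sum_{|\nu|\le10}\|\partial_{t,x}^\nu G(t)\|_{L^2}.
\end{gather*}
A smooth pair of fields $G$ on $[0,\infty)\times\R^3$ is called \emph{admissible} if $\|G\|_{\rm in}\le\eps^{1/2}$ and $\|G\|_*\le1$.

\begin{proposition}\label{PropBoot}
Assume \eqref{Hyp} with $\eps$ small. Let $G$ be admissible, let $f_\alpha$ solve the Vlasov equations in the field $F^A+\Ff+G$, and let $j$ be their current. Then the momenta are bounded independently of $G$, and
\[
\|\cM[j]\|_{\rm in}+\|\cM[j]\|_*\lesssim\eps .
\]
\end{proposition}

The proof also shows that the distribution of the actions $Q=\int\gamma\,d\theta$ has a limit $Q^\infty$. The current then approaches that of linear trajectories issued from the origin, namely, with $\delta_0$ the Dirac mass,
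\begin{equation}\label{DefJinf}
j^\infty=\sum_\alpha e_\alpha\int\bV_\alpha(u,p)\,\delta_0\big(x-uY_\alpha(u,p)\big)\,Q^\infty_\alpha(p)\,dp\quad(u>0),\qquad F^\infty=\cM[j^\infty].
\end{equation}
To leading order \eqref{Profile} becomes a shear of the angles by
\begin{equation}\label{DefTheta}
\Theta(u,p)=-\int_{u_0}^us\,\nabla_pY(s,p)\,\cL[F^\infty]\big(s,Y(s,p),p\big)\,ds .
\end{equation}

\begin{theorem}\label{ThmFull}
There is $\eps_0>0$ such that all data \eqref{Data} satisfying \eqref{Hyp} with $\eps\le\eps_0$ launch a unique global smooth solution of \eqref{VM}, with the following properties.

\noindent{\rm(i)} The momenta are uniformly bounded, $\int f_\alpha\,dv\lesssim\eps\langle t\rangle^{-3}$, and $|G|\lesssim\eps\langle t\rangle^{-2}$ on the support of the plasma. Moreover $\|G(t)\|_{L^2}\lesssim\eps$, and $\|G(t)-G^+(t)\|_{L^2}\lesssim\eps\langle t\rangle^{-1/2}$ for some vacuum solution $G^+$.

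\noindent{\rm(ii)} For each species $|\Theta|\lesssim\eps\ln u$, and there is a continuous, compactly supported $\gamma^\infty$ with $\int\gamma^\infty d\theta=Q^\infty$ such that
\begin{equation}\label{Scatter}
\big\|\gamma\big(u,\theta+\Theta(u,p),p\big)-\gamma^\infty(\theta,p)\big\|_{L^\infty_{\theta,p}}\lesssim\eps u^{-\kappa},\qquad u\ge u_0 .
\end{equation}

\noindent{\rm(iii)} Suppose in addition that for some $I\ge0$
\begin{equation}\label{Mean}
\Big|\int_0^uA\Big|+\Big|\int_0^u(|A|^2-I)\Big|\lesssim u^{1-\kappa},\qquad u\ge1 .
\end{equation}
Let $m_*=\sqrt{m^2+e^2I}$, $V_*=\nabla H_{m_*}$ and $w=V_*/(1+V_{*,3})$. Let $\varrho$ be the sum over the species of the images of $eQ^\infty dp$ under $w$, and let $F_*(t,x)=t^{-2}(\mathbf E,\mathbf B)(x/t)$ be given by \eqref{Coulomb}. Then \eqref{Scatter} holds, with another limit, when $\Theta$ is replaced by
\[
-\ln u\cdot\nabla V_*(p)L_*(p),\qquad L_*=e\big(\wt E_*(1,V_*)+V_*\times\wt b_*(1,V_*)\big).
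\]

\noindent{\rm(iv)} For $u\ge u_0$, the part $E^G_\perp$ of the electric field of $G$ which is orthogonal to $n$ satisfies
\[
\lim_{r\to\infty}rE_\perp^G(u+r,rn)=\varpi(u)A'(u)+O(\eps u^{-2}),\qquad\varpi(u)=\sum_\alpha\frac{e_\alpha^2}{4\pi}\int\frac{Q_\alpha(u,p)}{|p_3|}\,dp\gtrsim\sum_\alpha\|f_{\alpha,0}\|_{L^1}.
\]
\end{theorem}

The threshold $\eps_0$ depends on $R,K,\kappa$, the masses and the charges, and on the $C^{11}$ norm of $A$ on a bounded interval determined by these parameters. Outside this interval only the bound $|A|\le K$ matters. Condition \eqref{Mean} holds for periodic potentials and trigonometric polynomials with mean zero. It also holds for chirps such as $\sin(u^2)$, whose field is unbounded.

\subsection{Organization of the paper}
Section \ref{SecLin} integrates the linear trajectories and proves the estimate on retarded fields. Section \ref{SecBoot} proves Proposition \ref{PropBoot} and Theorem \ref{ThmFull}(i). The rest of Theorem \ref{ThmFull}, and Theorem \ref{ThmRough}, are proved in Section \ref{SecAsy}.

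\section{Linearized equations}\label{SecLin}

In this section implicit constants depend only on $R,K,\kappa$, the masses and the charges.

\subsection{Integrating the linear characteristics}

\subsubsection{Light-front trajectories}

\begin{lemma}\label{LemLF}
The map $v\mapsto k=v-v^0n$ is a diffeomorphism from $\R^3$ onto $\mathbb H$, with
\begin{equation}\label{LFid}
v^0=H_m(k),\qquad\nabla H_m(k)=\frac{\hat v}{1-\hat v_3},\qquad(1,\hat v)\,dv=\bV\,dp .
\end{equation}
In particular $\nabla H_m$ is a diffeomorphism from $\mathbb H$ onto the convex set $\Pi=\{|\xi|<1+\xi_3\}$. For any smooth $F=(E,B)$, the characteristics in the field $F^A+F$ satisfy
\begin{equation}\label{Char}
\frac{dp}{dt}=e(\Id-n\otimes\hat v)(E+\hat v\times B),\qquad\frac{dx}{du}=V,\qquad\frac{dp}{du}=e(E+V\times b).
\end{equation}
\end{lemma}

\begin{proof}
Inserting $v=k+v^0n$ in $(v^0)^2=m^2+|v|^2$ gives $v^0=H_m(k)$, and hence the inverse map. Differentiating \eqref{DefH} gives $\nabla H_m=v/|k_3|$, where $|k_3|=v^0-v_3$. The differential of $v\mapsto k$ is $\Id-n\otimes\hat v$, with determinant $1-\hat v_3=(1+V_3)^{-1}$. This proves \eqref{LFid}.

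If $|w|<1$ and $V=w/(1-w_3)$, the formula $V\times(n\times E)=(V\cdot E)n-V_3E$ gives
\begin{equation}\label{ForceId}
(1+V_3)(\Id-n\otimes w)(E+w\times B)=E+V\times(B-n\times E).
\end{equation}
Along a characteristic $dk/dt=(\Id-n\otimes\hat v)\,dv/dt$ and $dt/du=1+V_3$. For the plane wave the right side of \eqref{ForceId} equals $-A'(u)$. Its contribution therefore cancels in the derivative of $p=k+eA(u)$, and \eqref{Char} follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemAA}]
Since $A_3=0$, the mean of $H_m(p-eA(s))$ over $0\le s\le u$ is $H_{M(u)}(p-e\bar A(u))$. This gives \eqref{Kibble}. The map $(x,p)\mapsto(\theta,p)$ translates $x$ by a gradient in $p$, so it is canonical. Finally $\partial_u(uY)=V$, so \eqref{Char} gives $d\theta/du=-u\nabla_pY\,dp/du$, and both derivatives vanish if $F=0$.
\end{proof}

The last computation also proves \eqref{Profile}. The vector field $(V,e(E+V\times b))$ is divergence free in $(x,p)$, because $V$ is a gradient in $p$. Hence $W=(W^\theta,W^p)$ is divergence free in $(\theta,p)$.

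\subsubsection{Effect of the free field}
Write $x=|x|\omega$ with $|\omega|=1$.

\begin{lemma}\label{LemFree}
Let $(E,B)=\Ff$ and $t\ge0$. For $|x|\le R+t$,
\begin{equation}\label{Free1}
|\Ff|\lesssim\langle t\rangle^{-1}\langle t-|x|\rangle^{-1-\kappa},\qquad|E+\omega\times B|\lesssim\langle t\rangle^{-2}.
\end{equation}
For $\beta<1$, $|x|\le R+\beta t$ and $|\nu|\le10$,
\begin{equation}\label{Free2}
|\partial_{t,x}^\nu\Ff|\lesssim_\beta\langle t\rangle^{-2-\kappa-|\nu|}.
\end{equation}
\end{lemma}

\begin{proof}
By Kirchhoff's formula, a free wave $\phi$ is bounded at $(t,x)$ by the mean of $|\phi(0)|+t|\nabla\phi(0)|+t|\partial_t\phi(0)|$ over the sphere $|y-x|=t$. In the setting of \eqref{Free2} we have $\langle y\rangle\gtrsim_\beta\langle t\rangle$ on this sphere, which gives the claim.

For \eqref{Free1} we may assume $t\ge1$. The sphere lies in $|y|\ge|t-|x||$, and its part in $|y|\le r$ has area $O(r^2)$. So the mean of $\langle y\rangle^{-a}$ is $O(t^{-2}\langle t-|x|\rangle^{2-a})$ if $a>2$, and $O(t^{-a})$ if $0<a<2$. This gives the first bound.

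Next, $tE+x\times B$ is a free wave, since $\Box(tE+x\times B)=2(\partial_tE-\curl B)=0$. At $t=0$ it is $O(\langle x\rangle^{-1-\kappa})$, with first derivatives $O(\langle x\rangle^{-2-\kappa})$. It is therefore $O(t^{-1})$. We conclude with $t(E+\omega\times B)=tE+x\times B+(t-|x|)\,\omega\times B$.
\end{proof}

\begin{lemma}\label{LemMom}
There is $R_1\ge1$ such that every characteristic of $F^A+\Ff$ starting in $\{|x|,|v|\le R\}$ satisfies, for all $t\ge0$,
\[
p\in\cP_0:=\{|p|\le R_1,\ p_3\le-1/R_1\}.
\]
\end{lemma}

\begin{proof}
Let $\mu=1-\hat v\cdot\omega$. Then $\frac d{dt}(t-|x|)=\mu$ almost everywhere, and $|\hat v-\omega|^2\le2\mu$. By \eqref{Free1},
\[
|E+\hat v\times B|\lesssim\langle t\rangle^{-2}+\frac{\sqrt\mu}{\langle t\rangle\langle t-|x|\rangle}\lesssim\langle t\rangle^{-2}+\frac\mu{\langle t-|x|\rangle^2}.
\]
The time integral of the right side is $O(1)$, so $p$ is bounded by \eqref{Char}. Moreover $dp_3/dt=e(n-\hat v)\cdot(E+\hat v\times B)$ and
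\[
|n-\hat v|=\frac{|k|}{v^0}=\frac{2|k||k_3|}{m^2+|k|^2}\le\frac{|p_3|}m .
\]
Hence $\ln|p_3|$ is bounded as well.
\end{proof}

\subsubsection{Kinematics}
Let $d=1/(2R_1)$, and let $\cP\subset\mathbb H$ be the closed $d$-neighborhood of $\cP_0$. It is compact and convex, and from now on $p$ ranges over $\cP$. Since $|A|\le K$, there is $\beta_0<1$ such that $|\hat v|\le\beta_0$ for all $p\in\cP$, all $u$ and all species. Set $\beta=(1+\beta_0)/2$ and
\[
\Gamma=\{|x|\le R+\beta_0\max(t,0)\},\qquad\Omega=\{t>0,\ |x|\le\beta t\},\qquad\cD=\{|\xi|\le\beta(1+\xi_3)\}.
\]
Then $\cD$ is a solid ellipsoid and $\Omega=\{u>0,\ x/u\in\cD\}$. By \eqref{LFid} and convexity,
\begin{equation}\label{YinD}
V(u,p),\ Y(u,p)\in\{|\xi|\le\beta_0(1+\xi_3)\}\subset\cD .
\end{equation}
Both $V(u,\cdot)$ and $Y(u,\cdot)$ belong to the family of maps
\[
Y_{M,a}(p)=\nabla H_M(p-a),\qquad m\le M\le\sqrt{m^2+e^2K^2},\quad a\in\R^2\times\{0\},\quad|a|\le|e|K .
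\]
For $\psi$ supported in $\cP$, let $\psi^{M,a}=(\psi/|\det\nabla Y_{M,a}|)\circ Y_{M,a}^{-1}$, extended by zero, be its push-forward. The push-forward by $Y(u,\cdot)$ is denoted by $\psi^\sharp$.

\begin{lemma}\label{LemUnif}
On $\cP$ the derivatives of $Y_{M,a}$ of each order are bounded, and $|Y_{M,a}(p)-Y_{M,a}(p')|\gtrsim|p-p'|$, uniformly in $(M,a)$. For $1\le\ell\le6$,
\[
\|\psi^{M,a}\|_{H^\ell}\lesssim\|\psi\|_{H^\ell},\qquad\|\psi^{M,a}-\psi^{M',a'}\|_{H^{\ell-1}}\lesssim(|M-M'|+|a-a'|)\|\psi\|_{H^\ell}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{LemLF}, the $Y_{M,a}$ are diffeomorphisms from $\mathbb H$ onto $\Pi$, depending smoothly on a parameter in a compact convex set. The images of $\cP$ lie in one compact convex subset of $\Pi$, on which the inverses have uniformly bounded derivatives. This gives all the claims but the last, which follows by differentiating along the segment from $(M,a)$ to $(M',a')$.
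\end{proof}

\subsection{Retarded fields}
The next lemma is the main linear estimate. It requires no bound on derivatives of the source across the fronts. Let $c=(1-\beta)^2/16$.

\begin{lemma}\label{LemWave}
Let $g$ be $\R^4$-valued, supported in $\Gamma$ and smooth in $\{u>R\}$, and let $F=\cM[g]$. For $T\ge2R/c$ and $1\le\ell\le6$,
\[
\int_T^{2T}\|\wt F(u)\|_{H^\ell(\cD)}\frac{du}u+\|\wt F(T)\|_{H^{\ell-1}(\cD)}\lesssim T\sup_{cT\le u\le2T}\|\wt g(u)\|_{H^\ell(\R^3)} .
\]
\end{lemma}

\begin{proof}
\emph{Localization.} Let $(t,x)\in\Omega$ with $u\ge T$, so that $t\ge T/2$. Let $(t',x')\in\Gamma$ lie on its backward light cone. Then $t-t'=|x-x'|\le\beta t+R+\max(t',0)$. Since $(1-\beta)t>R$, this forces $2t'\ge(1-\beta)t-R>0$, and
\[
t'-x_3'\ge(1-\beta)t'-R\ge4cT-2R\ge3cT .
\]
Let $\chi$ be smooth, equal to $0$ on $(-\infty,c]$ and to $1$ on $[2c,\infty)$. We may thus replace $g$ by $\chi(u/T)g$ without changing $F$ on $\Omega\cap\{u\ge T\}$. The new source is smooth and supported in $\Gamma\cap\{t\ge cT/4\}$. After dilating space-time we may assume $T=1$. Let $N$ be the supremum in the statement.

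\emph{Energy estimate.} The potential $\phi=\Phi[g]$ solves $\Box\phi=g$ and vanishes near $t=0$, and $F$ consists of first derivatives of $\phi$. The set $\Omega\cap\{u\le2\}$ lies in $\{t\le t_1\}$, where $t_1=2/(1-\beta)$. For $|\nu|\le\ell$ let $\phi_\nu=\nb^\nu\phi$, so that $\Box\phi_\nu=\nb^\nu g$. Multiply by $2\partial_t\phi_\nu$ and integrate over $\{0\le t\le\tau,\ u\le U\}$, where $\tau\le t_1$ and $1\le U\le2$:
\[
\int_{t=\tau,\,u\le U}|\nabla_{t,x}\phi_\nu|^2dx+\int_{u=U,\,t\le\tau}|\nb\phi_\nu|^2dx=2\iint_{t\le\tau,\,u\le U}\nb^\nu g\cdot\partial_t\phi_\nu\,dtdx .
\]
As $dt\,dx=du\,dx$, we have $\|\nb^\nu g\|_{L^2(u\le2)}\lesssim N$. By Gronwall's inequality both terms on the left are $O(N^2)$. Taking $U=2$ and integrating in $\tau$ proves the averaged estimate.

\emph{Estimate on one front.} Taking $U=1$, we control the derivatives $\nb^\nu\phi$ with $1\le|\nu|\le\ell+1$ in $L^2(\{u=1,\ t\le t_1\})$. Since $\Box=2\partial_t\nb_3-\nb\cdot\nb$,
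\[
2\nb_3\partial_t\phi_\nu=\nb^\nu g+\nb\cdot\nb\phi_\nu .
\]
For $|\nu|\le\ell-1$ the right side is $O(N)$ in the same space. Integrating along $\nb_3=\partial_t+\partial_{x_3}$ from $t=0$ gives the same bound for $\partial_t\phi_\nu$. As $\partial_t$ and $\nb$ span all derivatives, the proof is complete.
\end{proof}

\section{Nonlinear analysis}

We now fix the two times. By Sobolev embedding there is $C_0$, depending only on the parameters of Section \ref{SecLin}, such that $|\cL[F]|\le C_0u^{-2}\lambda[F](u)$ on $\cD\times\cP$ for every $F$. By \eqref{Free2}, $\lambda[\Ff](u)\lesssim u^{-\kappa}$. Choose $u_0\ge2R/c$ so large that
\begin{equation}\label{Choice}
\Gamma\cap\{u\ge u_0\}\subset\Omega,\qquad\|\Ff\|_*\le1,\qquad4C_0/u_0\le d/4 .
\end{equation}
Set $t_0=1+(u_0+R)/(1-\beta_0)$, so that $\Gamma\cap\{u\le u_0\}\subset\{t<t_0\}$. Note also that $\Gamma\cap\{u>R\}\subset\{t>0\}$. From now on constants may also depend on the $C^{11}$ norm of $A$ on $|u|\le R+2t_0+1$. They never depend on $\eps$ or $G$.

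\subsection{Bootstraps and global existence}\label{SecBoot}
Let $G$, $f_\alpha$ and $j$ be as in Proposition \ref{PropBoot}, and write $F=\Ff+G$ and $\lambda=\lambda[F]$. Since $\|F\|_*\le2$, dyadic summation gives, for $a>0$ and $u\ge u_0$,
\begin{equation}\label{Dyadic}
\int_{u_0}^u\lambda\frac{ds}s\lesssim\ln u,\qquad\int_{u_0}^us^a\lambda\frac{ds}s\lesssim_au^a,\qquad\int_u^\infty s^{-a}\lambda\frac{ds}s\lesssim_au^{-a}.
\end{equation}
We will also use that $\|\wt F(u)\|_{C^3(\cD)}\lesssim u^{-2}\lambda(u)$.

\subsubsection{The initial layer}

\begin{lemma}\label{LemInit}
If $\eps$ is small, then for $t\le t_0$ the action stays within $d/4$ of $\cP_0$ on the support of $f$. Moreover $\gamma(u_0)$ is supported in a fixed ball, and
\[
\|\gamma(u_0)\|_{C^6}+\sup_{cu_0\le u\le u_0}\|\wt j(u)\|_{H^6(\R^3)}+\|\cM[j]\|_{\rm in}\lesssim\eps .
\]
\end{lemma}

\begin{proof}
For $t\le t_0$ the characteristics stay in $|x|\le R+t_0$. There $F^A+\Ff$ is bounded in $C^{10}$ and $|G|\lesssim\eps^{1/2}$. By Gronwall's inequality they are $O(\eps^{1/2})$-close to those of Lemma \ref{LemMom}, which proves the first claim.

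After multiplication by a fixed cutoff in $(x,v)$ equal to $1$ near the support of $f$, the coefficients of the Vlasov equation are bounded in $H^{10}(\R^6)$. Their $i$-th time derivatives are bounded in $H^{10-i}$. The usual energy estimate gives $\|f(t)\|_{H^{10}}\lesssim\eps$. The equation and the Sobolev product rule then give $\|\partial_t^if(t)\|_{H^{10-i}}\lesssim\eps$ for $i\le10$.

The energy estimate for Maxwell's equations now bounds $\|\cM[j]\|_{\rm in}$. Also $\|f\|_{C^6([0,t_0]\times\R^6)}\lesssim\eps$. This gives the remaining claims, because $\Gamma\cap\{cu_0\le u\le u_0\}\subset\{0<t<t_0\}$.
\end{proof}

\subsubsection{Control on the support}

\begin{lemma}\label{LemSupp}
The plasma is supported in $\Gamma$, with $p\in\cP$. For $u\ge u_0$, on the support of $\gamma(u)$ we have
\[
\xi=Y+\theta/u\in\cD,\qquad|\theta|\lesssim\ln u .
\]
If two points $(\theta,p)$, $(\theta',p')$ of this support have the same $\xi$, then $|\theta-\theta'|\lesssim1$.
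\end{lemma}

\begin{proof}
As long as $p\in\cP$, a characteristic stays in $\Gamma$ and $du/dt\ge1-\beta_0$. By Lemma \ref{LemInit} it reaches $u=u_0$ before time $t_0$, with $p$ within $d/4$ of $\cP_0$. Afterwards, as long as $p\in\cP$, \eqref{Choice} shows that $\xi\in\cD$ and that $p$ moves by at most $C_0\int_{u_0}^\infty u^{-2}\lambda\,du\le4C_0/u_0\le d/4$. So $p$ never reaches the boundary of $\cP$. Since $|W^\theta|\lesssim\lambda/u$, \eqref{Dyadic} gives $|\theta|\lesssim\ln u$.

Now take two characteristics with the same $\xi$ at $u=U$. Then $U|Y(U,p)-Y(U,p')|=|\theta-\theta'|$, so Lemma \ref{LemUnif} gives $|p-p'|(U)\lesssim U^{-1}\ln U$. As $\cD\times\cP$ is convex, for $u_0\le u\le U$ we have
\[
\Big|\frac d{du}(p-p')\Big|+\frac1u\Big|\frac d{du}(\theta-\theta')\Big|\lesssim\frac\lambda{u^2}\big(|p-p'|+|\xi-\xi'|\big)\lesssim\frac\lambda{u^2}\Big(|p-p'|+\frac{\ln u}u\Big).
\]
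Gronwall's inequality, applied backward from $U$, gives $|p-p'|(u)\lesssim u^{-1}\ln u$. The derivative of $\theta-\theta'$ is then $O(\lambda u^{-2}\ln u)$, which is integrable. Since $|\theta-\theta'|(u_0)\lesssim1$, the claim follows.
\end{proof}

Thus at fixed $\xi$ the angle ranges over a set of measure $O(1)$. Changing variables from $(\theta,p)$ to $(\theta,\xi)$, we obtain for any function $g$, with no logarithmic loss,
\begin{equation}\label{Restr}
\iint_{\supp\gamma(u)}|g(Y+\theta/u)|^2\,d\theta dp\lesssim\|g\|_{L^2(\cD)}^2 .
\end{equation}

\subsubsection{Control on the derivatives}
Let $\eta=1/100$, so that $6\eta<\delta$, and let $D=(\nabla_\theta,u^{-\eta}\nabla_p)$.

\begin{lemma}\label{LemDer}
For $u\ge u_0$,
\[
\sum_{|\nu|\le3}\|D^\nu\gamma(u)\|_{L^\infty}\lesssim\eps,\qquad\|\gamma(u)\|_{H^6}\lesssim\eps u^\delta .
\]
\end{lemma}

\begin{proof}
Let $\widehat W=(W^\theta,u^\eta W^p)$, so that $W\cdot\nabla=\widehat W\cdot D$. If $\nu$ contains $i$ derivatives in $p$, then
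\begin{equation}\label{Comm}
\Big(\partial_u+W\cdot\nabla+\frac{i\eta}u\Big)D^\nu\gamma=-\sum_{0<\nu'\le\nu}\binom\nu{\nu'}D^{\nu'}\widehat W\cdot DD^{\nu-\nu'}\gamma .
\end{equation}
The term $i\eta/u$ has a favorable sign. In \eqref{Profile} each $\theta$-derivative of $W$ gains a factor $u^{-1}$, and by Lemma \ref{LemUnif} a $p$-derivative costs a bounded factor. Hence, on the support of $\gamma$,
\begin{equation}\label{Coef}
|D^{\nu'}\widehat W|\lesssim u^{1-\eta|\nu'|}\sum_{\ell\le|\nu'|}|\nabla_\xi^\ell\wt F(u,\xi)| .
\end{equation}
For $1\le|\nu'|\le3$ this is $O(u^{-1-\eta}\lambda)$, which is integrable. Integrating \eqref{Comm} along characteristics and using Lemma \ref{LemInit} gives the first bound.

Let $\mathcal N=\sum_{|\nu|\le6}\|D^\nu\gamma\|_{L^2}$. In the terms of \eqref{Comm} with $|\nu'|\le3$ we put $D^{\nu'}\widehat W$ in $L^\infty$. If $|\nu'|\ge4$, at most three derivatives fall on $\gamma$, so that factor is $O(\eps)$, and we apply \eqref{Restr} to \eqref{Coef}. The $H^6$ norm of $\wt F$ is needed only when $|\nu'|=6$. Since $W$ is divergence free,
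\[
\frac{d\mathcal N}{du}\lesssim u^{-1-\eta}\lambda\,(\mathcal N+\eps)+\eps u^{-1+\delta-6\eta}\lambda .
\]
By \eqref{Dyadic}, $\mathcal N\lesssim\eps u^{\delta-6\eta}$, and the second bound follows.
\end{proof}

\subsubsection{The current}
Below top order the current does not inherit the growth of $\gamma$, because a shear of the angles leaves $Q=\int\gamma\,d\theta$ unchanged.

\begin{lemma}\label{LemCur}
As $u\to\infty$, $Q(u)$ converges in $H^5$ to a function $Q^\infty$ supported in $\cP$, and $\|Q^\infty\|_{H^5}\lesssim\eps$. With $j^\infty$ as in \eqref{DefJinf}, for $u\ge cu_0$,
\[
\|\wt j(u)\|_{H^6}\lesssim\eps u^{-3+\delta},\qquad\|\wt{j^\infty}(u)\|_{H^5}\lesssim\eps u^{-3},\qquad\|\wt j(u)-\wt{j^\infty}(u)\|_{H^5}\lesssim\eps u^{-4+2\delta}.
\]
Moreover $\int f\,dv\lesssim\eps\langle t\rangle^{-3}$.
\end{lemma}

\begin{proof}
Let $u\ge u_0$. Since $W$ is divergence free, $\partial_uQ=-\dv_p\int W^p\gamma\,d\theta$. Distributing derivatives as in the previous proof gives $\|W^p\gamma\|_{H^6}\lesssim\eps u^{-2+\delta+2\eta}\lambda$. By Cauchy--Schwarz on the ball $|\theta|\lesssim\ln u$, we get $\|\partial_uQ\|_{H^5}\lesssim\eps u^{-2+2\delta}\lambda$. So the limit exists, $\|Q^\infty\|_{H^5}\lesssim\eps$, and
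\begin{equation}\label{Qrate}
\|Q(u)-Q^\infty\|_{H^5}\lesssim\eps u^{-1+2\delta}.
\end{equation}

By \eqref{LFid} and the change of variables $p\mapsto\theta=u\xi-uY(u,p)$,
\begin{equation}\label{CurForm}
u^3\,\wt j(u,\xi)=\sum_\alpha e_\alpha\int(\bV_\alpha\gamma_\alpha)^\sharp\Big(u,\theta,\xi-\frac\theta u\Big)d\theta,\qquad u^3\,\wt{j^\infty}(u,\xi)=\sum_\alpha e_\alpha(\bV_\alpha Q_\alpha^\infty)^\sharp(u,\xi).
\end{equation}
The bound on $j^\infty$, for all $u>0$, follows from Lemma \ref{LemUnif}. By Lemma \ref{LemSupp}, for each $\xi$ the $\theta$-integral is over a set of measure $O(1)$. Differentiating in $\xi$ and using Cauchy--Schwarz, we find $u^3\|\wt j\|_{H^6}\lesssim\sum_\alpha\|\gamma_\alpha\|_{H^6}\lesssim\eps u^\delta$. The same formula for one species gives $\int f\,dv\lesssim\eps u^{-3}$, and $u\simeq t$ in $\Omega$.

Replacing $\xi-\theta/u$ by $\xi$ in \eqref{CurForm} turns the integral into $(\bV Q)^\sharp$. The error in $H^5$ is at most
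\[
C\int\frac{|\theta|}u\|\gamma(u,\theta,\cdot)\|_{H^6_p}\,d\theta\lesssim\eps u^{-1+\delta}(\ln u)^{5/2}.
\]
Together with \eqref{Qrate} this bounds $j-j^\infty$. The range $u\le u_0$ is covered by Lemma \ref{LemInit}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropBoot}]
The momenta are bounded by Lemma \ref{LemSupp}, and $\|\cM[j]\|_{\rm in}\lesssim\eps$ by Lemma \ref{LemInit}. By Lemma \ref{LemCur}, $\|\wt j\|_{H^5}\lesssim\eps u^{-3}$ and $\|\wt j\|_{H^6}\lesssim\eps u^{-3+\delta}$ for $u\ge cu_0$. Lemma \ref{LemWave} with $\ell=5$ and $\ell=6$ gives $\|\cM[j]\|_*\lesssim\eps$.
\end{proof}

\subsubsection{Global existence}
We use the following classical result \cite{Wo,GS1,Gl}. \emph{Let $f_{\alpha,0}\ge0$ be smooth and compactly supported, and let the initial field belong to every $H^s$ and satisfy the constraints. Then \eqref{VM} has a unique smooth solution on a maximal interval $[0,T^*)$, with momentum support bounded on compact subintervals. If $T^*<\infty$, the momentum support is unbounded on $[0,T^*)$.} The criterion is proved in \cite{GS1} for $C^1$ solutions, and higher regularity persists by the usual energy estimates.

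This result applies to our data. Indeed, up to any time $T_1$ the particles only see the vacuum field $F^A+\Ff$ in $|x|\le R+T_1$. Its initial data are curls of smooth fields, and cutting these off outside $|x|\le R+2T_1+1$ does not change the field in that region.

\begin{proof}[Proof of Theorem \ref{ThmFull}(i)]
Let $(f,G)$ be the maximal solution. Set $G^{(0)}=0$, let $f^{(i)}$ solve the Vlasov equations in the field $F^A+\Ff+G^{(i)}$, and let $G^{(i+1)}=\cM[j^{(i)}]$. These linear problems have global smooth solutions. By Proposition \ref{PropBoot}, for small $\eps$ every $G^{(i)}$ is admissible, and the momenta of the $f^{(i)}$ are uniformly bounded.

Fix $T<T^*$. The difference $f^{(i)}-f$ is transported by the measure preserving flow of $f^{(i)}$, with a source bounded by $C|G^{(i)}-G||\nabla_vf|$. With the energy estimate for Maxwell's equations, this gives for $t\le T$
\[
\|(f^{(i)}-f)(t)\|_{L^2}\le C_T\int_0^t\|G^{(i)}-G\|_{L^2}ds,\qquad\|(G^{(i+1)}-G)(t)\|_{L^2}\le C_T\int_0^t\|f^{(i)}-f\|_{L^2}ds .
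\]
So $(f^{(i)},G^{(i)})\to(f,G)$ in $L^\infty([0,T];L^2)$. Then $f$ inherits the uniform bound on the momenta, and $T^*=\infty$.

By lower semicontinuity of the norms and Fatou's lemma, $G$ is admissible. All the lemmas above therefore apply to $(f,G)$, and $G=\cM[j]$. Lemma \ref{LemWave} gives $\|\wt G(u)\|_{H^4(\cD)}\lesssim\eps u^{-2}$ for $u\ge u_0$. With Lemma \ref{LemInit}, this yields the pointwise bound on $G$.

Finally, the decay of the density gives $\|j(t)\|_{L^2}\lesssim\eps\langle t\rangle^{-3/2}$. Duhamel's formula for the unitary Maxwell group then gives the $L^2$ bounds and the field $G^+$. The divergence of its electric part does not depend on time, and it vanishes because $\rho(t)\to0$ in $L^2$. Its magnetic part is divergence free as well.
\end{proof}

\subsection{Asymptotic behavior}\label{SecAsy}
By \eqref{YinD}, $j^\infty$ is supported in $\Gamma$. We will apply Lemma \ref{LemWave} to this and similar currents, although $Q^\infty$ is only in $H^5$. This is legitimate, since these currents depend linearly on $Q^\infty$, which is the $H^5$ limit of smooth functions supported in $\cP$, and the estimates only involve this norm.

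\subsubsection{Convergence of the profile}

\begin{proof}[Proof of Theorem \ref{ThmFull}(ii)]
Lemmas \ref{LemWave} and \ref{LemCur}, together with \eqref{Free2} and $\kappa\le1-2\delta$, give for $u\ge u_0$
\begin{equation}\label{Finf}
\|\wt{F^\infty}(u)\|_{C^1(\cD)}\lesssim\eps u^{-2},\qquad\|\wt F(u)-\wt{F^\infty}(u)\|_{C^0(\cD)}\lesssim u^{-2-\kappa}.
\end{equation}
In particular $|\Theta|+|\nabla_p\Theta|\lesssim\eps\ln u$. On the support of $\gamma$ we have $|\xi-Y|\lesssim u^{-1}\ln u$, so comparing \eqref{Profile} and \eqref{DefTheta} gives
\begin{equation}\label{Shear}
|W^\theta-\partial_u\Theta|\lesssim u^{-1-\kappa},\qquad|W^p|\lesssim u^{-2}.
\end{equation}
By Lemma \ref{LemDer},
\[
\big|\partial_u[\gamma(u,\theta+\Theta,p)]\big|=\big|(\partial_u\Theta-W^\theta)\cdot\nabla_\theta\gamma-W^p\cdot\nabla_p\gamma\big|\lesssim\eps u^{-1-\kappa}+\eps u^{-2+\eta},
\]
which proves \eqref{Scatter}. By \eqref{Shear} we also have, along each characteristic,
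\begin{equation}\label{CharAsy}
p(u)=p_\infty+O(u^{-1}),\qquad\theta(u)=\Theta(u,p(u))+O(1)=\Theta(u,p_\infty)+O(1).
\end{equation}
So the functions in \eqref{Scatter} are supported in a fixed compact set, and $\int\gamma^\infty d\theta=\lim Q=Q^\infty$.
\end{proof}

\subsubsection{The dressed mass}
Both $V$ and $F^\infty$ oscillate at leading order, so their product might contribute to the mean force. It does not, because $V$ multiplies only the combination $b$, and Faraday's law prevents $b$ from oscillating at leading order.

\begin{proof}[Proof of Theorem \ref{ThmFull}(iii)]
By \eqref{Mean} and \eqref{Kibble}, $|\bar A(u)|+|M(u)-m_*|\lesssim u^{-\kappa}$. So $Z=u(Y-V_*)$ satisfies
\[
\partial_uZ=V-V_*,\qquad|\nabla_p^\ell Z|\lesssim u^{1-\kappa}\quad(0\le\ell\le6),
\]
and \eqref{YinD} also holds for $V_*$. Let $\bV_*=(1+V_{*,3},V_*)$ and $\mathbf Z=(Z_3,Z)$. With sums over the species, define for $u>0$
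\begin{gather*}
j_*=\sum e\int\bV_*\,\delta_0(x-uV_*)\,Q^\infty dp,\qquad g_1=\sum e\int\mathbf Z\,\delta_0(x-uV_*)\,Q^\infty dp,\\
g_2=\sum e\int\Big[\bV\big(\delta_0(x-uY)-\delta_0(x-uV_*)\big)+\mathbf Z\,(V_*\cdot\nabla\delta_0)(x-uV_*)\Big]Q^\infty dp .
\end{gather*}
Then $j^\infty=j_*+\partial_tg_1+g_2$. Since $u=t-x_3$, we have $\bV_*\delta_0(x-uV_*)=(1,w)\delta_0(x-tw)$. Thus $j_*$ is a superposition of uniformly moving charges, and in $\Omega$ its retarded field is the superposition $F_*$ of their boosted Coulomb fields. In particular $\wt F_*(u,\xi)=u^{-2}\wt F_*(1,\xi)=O(\eps u^{-2})$.

By Lemma \ref{LemUnif}, $\|\wt g_1\|_{H^5}\lesssim\eps u^{-2-\kappa}$ and $\|\wt g_2\|_{H^4}\lesssim\eps u^{-3-\kappa}$. Let $F_i=\cM[g_i]$. Lemma \ref{LemWave} gives
\[
F^\infty=F_*+\partial_tF_1+F_2,\qquad\|\wt F_1\|_{C^1(\cD)}\lesssim\eps u^{-1-\kappa},\qquad\|\wt F_2\|_{C^0(\cD)}\lesssim\eps u^{-2-\kappa}.
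\]
As $F_1$ derives from potentials, $\partial_tB_1=-\curl E_1$, which reads $\partial_tb_1=-\nb\times E_1$. We also have $\wt{\partial_tE_1}=\partial_u\wt E_1-u^{-1}\xi\cdot\nabla_\xi\wt E_1$. Therefore, uniformly on $\cD$,
\[
\wt{b^\infty}=\wt b_*+O(\eps u^{-2-\kappa}),\qquad\wt{E^\infty}=\wt E_*+\partial_u\wt E_1+O(\eps u^{-2-\kappa}).
\]

By \eqref{Finf}, replacing $Y$ by $V_*$ in $\partial_u\Theta$ causes an error $O(\eps u^{-1-\kappa})$. Writing $V=V_*+\partial_uZ$, we obtain
\[
\partial_u\Theta=-\nabla V_*\Big(\frac{L_*}u+e\,\partial_u\Big[u\wt E_1(u,V_*)+\frac Zu\times\wt b_*(1,V_*)\Big]\Big)+O(\eps u^{-1-\kappa}).
\]
The bracket is $O(\eps u^{-\kappa})$. Hence there is a continuous function $\Theta_\infty$ on $\cP$ such that
\begin{equation}\label{ThetaAsy}
\Theta(u,p)=-\ln u\cdot\nabla V_*(p)L_*(p)+\Theta_\infty(p)+O(\eps u^{-\kappa}).
\end{equation}
Since $|\nabla_\theta\gamma|\lesssim\eps$, the claim follows from \eqref{Scatter}, with the limit $\gamma^\infty(\theta-\Theta_\infty(p),p)$.
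\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmRough}]
Only \eqref{LabTraj} remains to be shown. For periodic $A$ the integrals in \eqref{Mean} are bounded, and so is $Z$. By \eqref{CharAsy} and \eqref{ThetaAsy}, each characteristic satisfies
\[
x=uV_*-\ln u\cdot\nabla V_*L_*+O(1),
\]
where all functions are evaluated at $p_\infty$. Since $t=u+x_3$ and $(\Id-w\otimes n)V_*=w$,
\[
x-tw=(\Id-w\otimes n)x-uw=-\ln t\cdot(\Id-w\otimes n)\nabla V_*L_*+O(1).
\]
Let $\tau=1+V_{*,3}$. Differentiating $w=V_*/\tau$ gives $(\Id-w\otimes n)\nabla V_*=\tau\,\partial w/\partial p$. By \eqref{ForceId} and the homogeneity of $F_*$,
\[
L_*=\tau^{-1}e\,(\Id-n\otimes w)\big(\mathbf E(w)+w\times\mathbf B(w)\big).
\]
By Lemma \ref{LemLF} for the mass $m_*$, we can write $p=q-q^0n$ and $w=q/q^0$, where $q^0=\sqrt{m_*^2+|q|^2}=m_*/\sqrt{1-|w|^2}$. Then $\partial p/\partial q=\Id-n\otimes w$, so
\[
\frac{\partial w}{\partial p}(\Id-n\otimes w)=\frac{\partial w}{\partial q}=\frac{\Id-w\otimes w}{q^0}.
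\]
This proves \eqref{LabTraj}. By conservation of the particle number, $Q^\infty dp$ is the distribution of $p_\infty$. So the measure $\varrho$ of Theorem \ref{ThmFull}(iii) is indeed the distribution of the charge according to drift velocity.
\end{proof}

\subsubsection{Forward radiation}

\begin{proof}[Proof of Theorem \ref{ThmFull}(iv)]
Fix $u\ge u_0$, and let $(t',y)\in\Gamma$ lie on the backward light cone of $(u+r,rn)$. Then $t'\le u+|y|\le u+R+\beta_0\max(t',0)$. So $y$ is bounded independently of $r$, and $t'=u+y_3+O(r^{-1})$. For large $r$ the current is smooth near these points, and hence
\[
\lim_{r\to\infty}rE_\perp^G(u+r,rn)=-\frac1{4\pi}\int(\partial_tJ_\perp+\nabla_\perp\rho)(u+y_3,y)\,dy=-\frac1{4\pi}\frac d{du}\sum e\iint V_\perp\gamma\,d\theta dp .
\]
Here $V_\perp=(p_\perp-eA(u))/|p_3|$. When the derivative falls on $A$, we obtain $\varpi(u)A'(u)$. When it falls on $\gamma$, \eqref{Profile} gives a multiple of $\iint(W^p\cdot\nabla_p)V_\perp\,\gamma\,d\theta dp$, which is $O(\eps u^{-2})$ by \eqref{Shear}. The lower bound on $\varpi$ holds because $\cP$ is bounded, $Q\ge0$ and $\int Q\,dp=\|f_0\|_{L^1}$.
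\end{proof}

By \eqref{Free1}, $r|\Ff(u+r,rn)|\lesssim u^{-1-\kappa}$. Consequently \eqref{GSdecay} fails whenever $f\not\equiv0$ and $u|A'(u)|$ is unbounded as $u\to\infty$.

\end{document}
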